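\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dlog}{dlog}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\h}{\hbar}
\newcommand{\e}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Quantization of a symplectic variety in characteristic $p$]
{Obstructions to deformation quantization of a symplectic variety in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an affine symplectic variety over a perfect field of characteristic $p$ can always be quantized modulo $\h^{p+1}$, and that it can be quantized modulo $\h^{p+2}$ if and only if the bivector dual to the Cartier image of its symplectic form is Poisson. When this bivector is nondegenerate, we find an obstruction at each order $\h^{p^r+1}$. We show that every one of these obstructions occurs in dimension four. This answers in the negative a question of Bogdanova, Kubrak, Travkin, and Vologodsky.
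\end{abstract}

\maketitle

\section{Introduction}

A symplectic variety is expected to be the semiclassical limit of an associative algebra, and for affine varieties in characteristic zero this expectation is a theorem. Bogdanova, Kubrak, Travkin, and Vologodsky asked in \cite[Question 1.13]{BKTV} whether affine symplectic varieties can also be quantized in characteristic $p>0$. In this paper we answer this question in the negative. We compute the first obstruction for an arbitrary affine symplectic variety and show that it is followed by infinitely many others.

Deformation quantization was introduced in \cite{BFFLS}. Symplectic manifolds were quantized by De Wilde and Lecomte \cite{DWL} and by Fedosov \cite{F}, and affine symplectic varieties in characteristic zero by Bezrukavnikov and Kaledin \cite{BK1}. In characteristic $p$ the Darboux theorem fails. A symplectic form $\omega$ has a local invariant, its image $C\omega$ under the Cartier operator, which vanishes exactly when $\omega$ is locally exact. For $p>2$ Bezrukavnikov and Kaledin \cite{BK2} quantized the affine varieties whose symplectic form is exact. In their quantizations the $p$-th powers of functions lift to central elements, and they proved that this can happen only if $C\omega=0$. The later papers \cite{BV}, \cite{Mu}, and \cite{BKTV} develop the theory for the same class of forms. The quantum torus shows that $C\omega=0$ is not necessary for the existence of a quantization, and these papers leave the general case open.

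Our approach has a parallel in Karabegov's work on formal symplectic groupoids \cite{Kar}. There a star product is studied through its commuting operators $L_f$ and $R_f$ of left and right multiplication. Their symbols are the source and target mappings $Sf$ and $Tf$ of a groupoid which can be described in terms of the Poisson bracket alone. We work with multiplication operators in characteristic $p$. The operators $L_g-R_g$ and $L_fR_f^{-1}$, which correspond to $Sg-Tg$ and $Sf/Tf$, exist to all orders in $\h$. On the other hand, a Poisson flow, which resembles the source mapping, is in general a Poisson morphism only below order $p$, and we show that its error at order $p$ is governed by $C\omega$. The first obstruction comes from comparing these two facts. The later ones come from the identity $(L_g-R_g)^{p^r}=L_g^{p^r}-R_g^{p^r}$.

In Section \ref{S:def} we recall the obstruction to extending a truncated quantization. In Section \ref{S:cartier} we introduce the Cartier bracket $Q(f,g)=(C\omega)(H_f,H_g)$, where $H_f$ is the Hamiltonian vector field of $f$. In Section \ref{S:source} we use truncated flows to lift Poisson vector fields to derivations of a truncated quantization. In Section \ref{S:first} we prove that a quantization modulo $\h^{p+1}$ always exists, and that one modulo $\h^{p+2}$ exists if and only if $Q$ satisfies the Jacobi identity. This fails already for a polynomial form on the affine four-space. In Section \ref{S:higher} we assume that $C\omega$ is generically nondegenerate and obtain a necessary condition at every order $p^r+1$. For each $r$ we give a form which is quantizable modulo $\h^{p^r+1}$ but not modulo $\h^{p^r+2}$, so that no fixed order decides quantizability. We do not obtain a sufficient condition beyond $\h^{p+2}$. Two lemmas on the Cartier operator are proved in the Appendix.

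\section{Definition of a truncated quantization}\label{S:def}

Let $k$ be a perfect field of characteristic $p>0$; the case $p=2$ is allowed. Let $M$ be a smooth irreducible affine variety over $k$ with a symplectic form $\omega$, and let $K=k(M)$. The letter $A$ will stand for either $k[M]$ or $K$. An $l$-vector is an alternating mapping $A^l\to A$ which is a derivation in each argument. For vector fields $U,V$ we have $(U\wedge V)(a,b)=Ua\,Vb-Ub\,Va$.

Given a linear operator $\xi$ and a bilinear mapping $P$, set
\[
(\xi\cdot P)(a,b)=\xi P(a,b)-P(\xi a,b)-P(a,\xi b).
\]
For a vector field and a bivector this is the Lie derivative. If $P$ is alternating, we write $P_a=P(a,\cdot)$ and
\[
\Jac P(a,b,c)=P(a,P(b,c))+P(b,P(c,a))+P(c,P(a,b)),
\]
so that $\Jac P(a,\cdot,\cdot)=P_a\cdot P$.

Define $H_f$ by $\iota_{H_f}\omega=-df$, and put $\pi(f,g)=\{f,g\}=H_fg=\omega(H_f,H_g)$. The formula
\[
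\alpha^\sharp(f_1,\ldots,f_l)=\alpha(H_{f_1},\ldots,H_{f_l})
\]
identifies $l$-forms with $l$-vectors. We denote the inverse mapping by $\flat$. The mapping $\sharp$ respects exterior products and takes $d$ to the Chevalley--Eilenberg differential $d_\pi$ of the Lie algebra $(A,\pi)$. For any vector field $X$,
\begin{equation}\label{E:sharp}
\omega^\sharp=\pi,\qquad (\iota_X\omega)^\sharp=X,\qquad X\cdot\pi=-(d\iota_X\omega)^\sharp.
\end{equation}
The field $X$ is called Poisson if $X\cdot\pi=0$. In that case $\sharp$ commutes with the Lie derivative $\Lie_X$, and $X^p$ is also Poisson.

We will use the Hochschild--Kostant--Rosenberg theorem in the following form. The alternation
\[
(\Alt\phi)(a_1,\ldots,a_l)=\sum_{\sigma}{\rm sgn}(\sigma)\,\phi(a_{\sigma(1)},\ldots,a_{\sigma(l)})
\]
induces an isomorphism of the Hochschild cohomology $HH^l(A,A)$ onto the space of $l$-vectors. This holds in any characteristic. It is obtained by dualizing \cite[Theorem 3.4.4]{L}, the modules of differential forms being projective.

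Let $n\geq2$. A {\it quantization of $A$ modulo $\h^n$} is an algebra $\A=A[\h]/\h^n$ with an associative $k[\h]$-bilinear product $\sum_{i<n}\h^im_i$, where $m_0$ is the product of $A$ and $\Alt m_1=\pi$. Equivalently, it is a flat deformation of $A$ over $k[\h]/\h^n$ which induces the bracket $\pi$. It automatically has a unit. A formal quantization gives a quantization modulo every $\h^n$. The reduction modulo $\h$ of an element or an operator will be called its {\it leading term}. We use the same letter for an element of $A$ and for the corresponding constant element of $\A$.

Set $\A'=\A/\h^{n-1}\A$. Dividing the commutator of $\A$ by $\h$, we obtain an alternating bracket $\lambda$ on $\A'$ with leading term $\pi$. It is a derivation in each argument, and $\h\lambda$ is the commutator of $\A'$. Up to the Jacobi identity, this is a quantized algebra in the sense of \cite{BK2}.

Consider the product $\sum_{i<n}\h^im_i$ modulo $\h^{n+1}$. Its associator $(ab)c-a(bc)$ equals $\h^nO(a,b,c)$, where $O$ is a Hochschild cocycle. The quantization extends modulo $\h^{n+1}$ if and only if $O$ is a coboundary \cite{G}. The alternation of an associator is minus the Jacobiator of the commutator. Therefore
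\begin{equation}\label{E:gamma}
\Jac\lambda=\h^{n-2}\gamma^\sharp,\qquad\mbox{where }\gamma=-(\Alt O)^\flat.
\end{equation}
We call the 3-form $\gamma$ the {\it obstruction form} of $\A$.

\begin{lemma}\label{L:obstr}
The quantization $\A$ extends modulo $\h^{n+1}$ if and only if $\gamma=0$. If $n\geq3$, the form $\gamma$ is closed. If it is exact, then $\A$ extends after a change of $m_{n-1}$.
\end{lemma}
\begin{proof}
The first statement follows from the Hochschild--Kostant--Rosenberg theorem. For any alternating bracket $\lambda$, the Chevalley--Eilenberg operator built from $\lambda$ annihilates $\Jac\lambda$. This is the Bianchi identity, which holds over the integers. Its coefficient at $\h^{n-2}$ is $d_\pi\gamma^\sharp=0$.

Suppose that $\gamma=d\rho$. Choose a Hochschild cocycle $\phi$ with $\Alt\phi=\rho^\sharp$ and replace $m_{n-1}$ with $m_{n-1}-\phi$. The product remains associative modulo $\h^n$, and $\lambda$ is replaced with $\lambda-\h^{n-2}\rho^\sharp$. Since $n\geq3$, the bracket $\pi$ does not change, and $\gamma$ is replaced with $\gamma-d\rho=0$.
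\end{proof}

The operators $L_a$ and $R_a$ of left and right multiplication by $a\in\A$ commute. Hence
\begin{equation}\label{E:frob}
\ad(a^{p^i})=L_a^{p^i}-R_a^{p^i}=(\ad a)^{p^i},
\end{equation}
and $a^{p^i}$ is central in $\A$ as soon as $p^i\geq n$. Let $A=k[M]$, and invert these central elements for all $a$ with nonzero leading term. Since localization is exact, we obtain a quantization of $K$ modulo $\h^n$. Formula (\ref{E:gamma}) shows that it has the same obstruction form. Most of our calculations will thus be done over $K$.

\section{Cartier bracket of a symplectic variety}\label{S:cartier}

The Cartier operator $C$ is an additive mapping from the closed $l$-forms on $A$ onto all $l$-forms, and its kernel consists of the exact forms \cite[Theorem 7.2]{Katz}. It respects exterior products and localization. It satisfies
\[
C(c^p\alpha)=c\,C\alpha,\qquad C(f^{p-1}df)=df,\qquad C(\dlog f)=\dlog f,
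\]
where $\dlog f=df/f$. Every $l$-form on $K$ is a sum of forms $c\,\dlog f_1\wedge\ldots\wedge\dlog f_l$. Consequently, every closed form on $K$ is the sum of an exact form and of forms
\begin{equation}\label{E:closed}
c^p\dlog f_1\wedge\ldots\wedge\dlog f_l.
\end{equation}
In particular, every Poisson vector field on $K$ can be written as
\begin{equation}\label{E:span}
X=H_g+\sum_i c_i^p\,H_{f_i}/f_i.
\end{equation}

The next two lemmas will be proved in the Appendix. The first one is known, see \cite[Section 2]{BK2}, where $p>2$.

\begin{lemma}\label{L:contr}
Let $X$ be a vector field and $\alpha$ a closed form on $K$. Then the form $\iota_{X^p}\alpha-\Lie_X^{p-1}\iota_X\alpha$ is closed, and
\[
C\big(\iota_{X^p}\alpha-\Lie_X^{p-1}\iota_X\alpha\big)=\iota_XC\alpha.
\]
\end{lemma}

\begin{lemma}\label{L:flow}
Let $S$ be a $k[\e]$-linear automorphism of $K[\e]/\e^{p+1}$ such that $S=1+\e X\pmod{\e^2}$. Let $\alpha$ be a closed form on $K$ with $S\alpha=\alpha+\e^p\beta$. Then $\beta$ is closed and $C\beta=\Lie_XC\alpha$.
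\end{lemma}

We call the bivector
\[
Q=(C\omega)^\sharp
\]
the {\it Cartier bracket} of $(M,\omega)$. It is zero if $\omega$ is exact and equals $\pi$ if $C\omega=\omega$. In general it does not satisfy the Jacobi identity.

If $X$ is a Poisson vector field, then $\Lie_X\iota_X\omega=0$, and Lemma \ref{L:contr} gives
\begin{equation}\label{E:xp}
C(\iota_{X^p}\omega)=\iota_XC\omega.
\end{equation}
For such a field set $\overline X=(C\iota_X\omega)^\sharp$. The mapping $X\mapsto\overline X$ is additive, and
\begin{equation}\label{E:bar}
\overline{H_g}=0,\qquad \overline{H_f/f}=H_f/f,\qquad \overline{c^pX}=c\,\overline X,\qquad \overline{H_g^p}=Q_g.
\end{equation}

\section{Source and target operators of a quantization}\label{S:source}

In \cite{Kar} a function on the formal symplectic groupoid is modelled by a linear mapping from the universal enveloping algebra of $(A,\pi)$ to $A$. The source $Sa$ of a function $a$ sends a product $f_1\bullet\ldots\bullet f_l$ to $H_{f_1}\ldots H_{f_l}a$. The target $Ta$ sends the unity to $a$ and annihilates all nonempty products. In characteristic zero their values on the element $\exp(\e g)$ are $\exp(\e H_g)a$ and $a$, so that the source mapping restricts to a Hamiltonian flow. In characteristic $p$ the exponential stops at $\e^{p-1}$, and we need one more term.

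Let $X$ be a Poisson vector field on $K$. The Leibniz rule shows that $\sum_{i<p}\e^iX^i/i!$ is a homomorphism from $K$ to $K[\e]/\e^p$ which respects the Poisson bracket. Since $K$ is formally smooth over $k$, it lifts to an algebra homomorphism
\[
S=\sum_{i<p}\frac{\e^iX^i}{i!}+\e^pE:\ K\to K[\e]/\e^{p+1}.
\]
We call $S$ a {\it truncated source mapping} of $X$. Set
\[
\tau=\sum_{0<i<p}\frac{X^i\otimes X^{p-i}}{i!\,(p-i)!}.
\]

\begin{proposition}\label{P:source}
There is a closed 2-form $\beta$ with $C\beta=\Lie_XC\omega$ such that
\begin{equation}\label{E:source}
E\cdot m_0=m_0\circ\tau,\qquad E\cdot\pi=\pi\circ\tau-\beta^\sharp.
\end{equation}
\end{proposition}
\begin{proof}
The first formula is the coefficient at $\e^p$ in $S(ab)=Sa\,Sb$. Extend $S$ to an $\e$-linear automorphism of $K[\e]/\e^{p+1}$. It preserves $\pi$ modulo $\e^p$, and hence $S\omega=\omega+\e^p\beta$. By Lemma \ref{L:flow} the form $\beta$ is closed and $C\beta=\Lie_XC\omega$.

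The Poisson bracket of the form $\omega+\e^p\beta$ is $\pi-\e^p\beta^\sharp$. Therefore
\[
S\{a,b\}=\{Sa,Sb\}-\e^p\beta^\sharp(a,b).
\]
The coefficient at $\e^p$ gives the second formula.
\end{proof}

For the rest of this section $\A$ is a quantization of $K$ modulo $\h^n$ with $3\leq n\leq p+1$, and $\gamma$ is its obstruction form. Set $\kappa=1$ if $n=p+1$ and $\kappa=0$ otherwise. In $\A'$ we then have
\[
\h^p=0,\qquad \h^{p-1}=\kappa\h^{n-2}.
\]
By a derivation we mean a $k[\h]$-linear derivation of the associative algebra $\A'$. The operator $D_g=\lambda(g,\cdot)$, induced by $\h^{-1}(L_g-R_g)$, is a derivation with leading term $H_g$.

A derivation $\xi$ preserves the commutator $\h\lambda$, so $\xi\cdot\lambda$ is annihilated by $\h$. Moreover, $(\xi\cdot\lambda)(a,\cdot)=[\xi,D_a]-D_{\xi a}$ is a derivation. Hence there is a 2-form $\Phi(\xi)$ on $K$ such that
\[
\xi\cdot\lambda=\h^{n-2}\Phi(\xi)^\sharp.
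\]
Since $n\geq3$, the leading term of $\xi$ is a Poisson vector field.

\begin{lemma}\label{L:rules}
Let $\xi$ be a derivation with leading term $X$, and let $g,c\in K$. Then $\xi^p$ and $c^p\xi$ are derivations, and
\begin{align*}
\Phi(D_g)&=\iota_{H_g}\gamma,\\
\Phi(\xi^p)&=\Lie_X^{p-1}\Phi(\xi),\\
\Phi(c^p\xi)&=c^p\Phi(\xi)+\kappa\,\iota_{H_c^p}\omega\wedge\iota_X\omega.
\end{align*}
\end{lemma}
\begin{proof}
The first formula is (\ref{E:gamma}). The action of $\xi$ on bilinear mappings is a sum of three commuting operators, so its $p$-th power is the action of $\xi^p$. This shows that $\xi^p$ is a derivation and gives the second formula.

Let $z=c^p$, the power being taken in $\A$. Formula (\ref{E:frob}) implies that $\lambda(z,\cdot)=\h^{p-1}D_c^p$ and that $z$ is central in $\A'$. Thus $z\xi$ is a derivation. By the Leibniz rule,
\[
\big((z\xi)\cdot\lambda\big)(a,b)=z\,(\xi\cdot\lambda)(a,b)+\lambda(z,a)\,\xi b-\lambda(z,b)\,\xi a,
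\]
which gives the third formula.
\end{proof}

We now turn to the operator $L_fR_f^{-1}$. Its logarithm is not defined in characteristic $p$, but the term $E$ of the source mapping can take the place of the first undefined term.

\begin{proposition}\label{P:log}
Let $f\in K$ be nonzero, $X=H_f/f$, and let $\beta$ be as in Proposition \ref{P:source}. There is a derivation $\xi_f$ with leading term $X$ such that
\[
\Phi(\xi_f)=\iota_X\gamma+\kappa\beta.
\]
\end{proposition}
\begin{proof}
Define an operator $Y$ on $\A'$ by $Ya=(D_fa)f^{-1}$. Its leading term is $X$, and $1+\h Y=L_fR_f^{-1}$. Put $y_1=Y\otimes1$, $y_2=1\otimes Y$, and $y=y_1+y_2+\h y_1y_2$. Denote by $\mu$ the product of $\A'$. We claim that
\begin{equation}\label{E:twisted}
Y\circ\mu=\mu\circ y,\qquad Y\circ\lambda=\lambda\circ y+\h^{n-2}(\iota_X\gamma)^\sharp.
\end{equation}
The first formula follows from $Y(ab)=(Ya)fbf^{-1}+a\,Yb$. For the second one, use $D_fa=(Ya)f$ and the Leibniz rule to get
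\begin{align*}
\lambda(D_fa,b)&=\big(\lambda(Ya,b)+Ya\,Yb\big)f,\\
\lambda(a,D_fb)&=\big(\lambda(a,Yb)-Yb\,Ya\big)f.
\end{align*}
Substitute these expressions in $D_f\cdot\lambda=\h^{n-2}(\iota_{H_f}\gamma)^\sharp$ and multiply by $f^{-1}$ from the right. Since $Ya\,Yb-Yb\,Ya=\h\lambda(Ya,Yb)$, the claim follows.

Consider the polynomial $\ell(z)=\sum_{i=1}^{p-1}(-\h)^{i-1}z^i/i$. Over the rationals, $\log(1+\h y)=\log(1+\h y_1)+\log(1+\h y_2)$. Dividing by $\h$ and reducing modulo $\h^p$, we obtain that
\[
\ell(y)-\ell(y_1)-\ell(y_2)=-(-\h)^{p-1}\,\frac{(y_1+y_2)^p-y_1^p-y_2^p}{p}\pmod{\h^p}.
\]
Both sides have $p$-integral coefficients. By Wilson's theorem, the right-hand side is congruent modulo $p$ to
\[
\h^{p-1}\sum_{0<i<p}\frac{y_1^iy_2^{p-i}}{i!\,(p-i)!},
\]
which acts as $\h^{p-1}\tau$. The powers $Y^i$ with $i\geq2$ enter $\ell(Y)$ with a factor $\h$, which annihilates the last term of (\ref{E:twisted}). Therefore
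\[
\ell(Y)\cdot\mu=\h^{p-1}m_0\circ\tau,\qquad
\ell(Y)\cdot\lambda=\h^{p-1}\pi\circ\tau+\h^{n-2}(\iota_X\gamma)^\sharp.
\]
Set $\xi_f=\ell(Y)-\h^{p-1}E$. Formulas (\ref{E:source}) give $\xi_f\cdot\mu=0$ and $\xi_f\cdot\lambda=\h^{n-2}(\iota_X\gamma+\kappa\beta)^\sharp$, as required.
\end{proof}

It follows from (\ref{E:span}) that every Poisson vector field is the leading term of a derivation of the form
\begin{equation}\label{E:lift}
D_g+\sum_ic_i^p\,\xi_{f_i}.
\end{equation}

\begin{lemma}\label{L:descent}
If the leading term of a derivation $\xi$ is zero, then $\Phi(\xi)$ is exact.
\end{lemma}
\begin{proof}
Write $\xi=\h^i\eta$ with $1\leq i\leq n-2$ and use descending induction on $i$. The operator $\eta$ is a derivation modulo $\h^{n-1-i}$, so its leading term $V$ is a vector field. If $i=n-2$, then $\Phi(\xi)^\sharp=V\cdot\pi$, and $\Phi(\xi)$ is exact by (\ref{E:sharp}).

If $i<n-2$, then $\eta$ preserves commutators modulo $\h^2$, and $V$ is Poisson. Let $\eta'$ be a derivation with leading term $V$. Then $\Phi(\h^i\eta')=0$, and $\xi-\h^i\eta'$ is divisible by $\h^{i+1}$. The induction hypothesis applies to it.
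\end{proof}

\section{The first obstruction}\label{S:first}

In this section we prove the following theorem.

\begin{theorem}\label{T:first}
Let $(M,\omega)$ be a smooth affine symplectic variety over a perfect field of characteristic $p$. Then $k[M]$ has a quantization modulo $\h^{p+1}$. It has a quantization modulo $\h^{p+2}$ if and only if the Cartier bracket $Q=(C\omega)^\sharp$ satisfies the Jacobi identity.
\end{theorem}

As in \cite{DWL}, we will find the obstruction class by testing it on lifts of special vector fields. In place of the Liouville field used there, we take the $p$-th powers of Hamiltonian fields. We keep the notation of Section \ref{S:source}.

\begin{proposition}\label{P:rigid}
For any derivation $\xi$ with leading term $X$, the form $\Theta(\xi)=\Phi(\xi)-\iota_X\gamma$ is closed, and
\begin{equation}\label{E:rigid}
\big(C\Theta(\xi)\big)^\sharp=\kappa\,\overline X\cdot Q.
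\end{equation}
\end{proposition}
\begin{proof}
The derivations for which the statement holds form an additive group. By Lemma \ref{L:descent} this group contains all derivations with zero leading term. It contains $D_g$, because $\Theta(D_g)=0$ and $\overline{H_g}=0$. It also contains $\xi_f$. Indeed, $\Theta(\xi_f)=\kappa\beta$, and for $X=H_f/f$ we have $\overline X=X$ and
\[
(C\beta)^\sharp=(\Lie_XC\omega)^\sharp=X\cdot Q.
\]
In view of (\ref{E:lift}), it remains to show that the group is stable under multiplication by $c^p$. Suppose that the statement holds for $\xi$. By Lemma \ref{L:rules},
\[
\Theta(c^p\xi)=c^p\Theta(\xi)+\kappa\,\iota_{H_c^p}\omega\wedge\iota_X\omega.
\]
This form is closed, and (\ref{E:bar}) gives
\[
\big(C\Theta(c^p\xi)\big)^\sharp=\kappa\big(c\,(\overline X\cdot Q)+Q_c\wedge\overline X\big)=\kappa\,(c\overline X)\cdot Q.
\]
Since $c\overline X=\overline{c^pX}$, the proof is complete.
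\end{proof}

\begin{proposition}\label{P:class}
The obstruction form of any quantization of $K$ modulo $\h^n$, where $3\leq n\leq p+1$, satisfies
\begin{equation}\label{E:class}
(C\gamma)^\sharp=-\kappa\Jac Q.
\end{equation}
\end{proposition}
\begin{proof}
Apply Proposition \ref{P:rigid} to the derivation $D_g^p$. By Lemma \ref{L:rules},
\[
\Theta(D_g^p)=\Lie_{H_g}^{p-1}\iota_{H_g}\gamma-\iota_{H_g^p}\gamma.
\]
Since $\gamma$ is closed, Lemma \ref{L:contr} shows that the left-hand side of (\ref{E:rigid}) is $-(C\gamma)^\sharp(g,\cdot,\cdot)$. By (\ref{E:bar}), the right-hand side is $\kappa\,Q_g\cdot Q=\kappa\Jac Q(g,\cdot,\cdot)$. As $g$ is arbitrary, the Proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:first}]
There is a Hochschild cocycle $m_1$ on $k[M]$ with $\Alt m_1=\pi$. It defines a quantization modulo $\h^2$, which extends modulo $\h^3$ because $\Jac\pi=0$.

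Suppose that we have a quantization of $k[M]$ modulo $\h^n$ with $3\leq n\leq p+1$. Formula (\ref{E:class}) holds for its localization, and therefore on $M$. If $n\leq p$, or if $n=p+1$ and $\Jac Q=0$, then $C\gamma=0$. Hence $\gamma$ is exact on $M$, and Lemma \ref{L:obstr} yields a quantization modulo $\h^{n+1}$. This proves both existence statements.

Conversely, the truncation modulo $\h^{p+1}$ of a quantization modulo $\h^{p+2}$ has $\gamma=0$. Formula (\ref{E:class}) then gives $\Jac Q=0$.
\end{proof}

A surface carries no nonzero 3-forms, so by Lemma \ref{L:obstr} it has a formal quantization. In every higher dimension there are counterexamples.

\begin{theorem}\label{T:affine}
For every $p$ and every $d\geq2$ there is a polynomial symplectic form on the affine space of dimension $2d$ over $k$ which has no quantization modulo $\h^{p+2}$ on any nonempty open subset.
\end{theorem}
\begin{proof}
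For any vector fields $U,V$ we have $\Jac(U\wedge V)=U\wedge V\wedge[U,V]$. Thus, if $C\omega=c\,df\wedge dg$ with $c\neq0$, then $Q=c\,H_f\wedge H_g$ is Poisson if and only if
\begin{equation}\label{E:ranktwo}
df\wedge dg\wedge d\{f,g\}=0.
\end{equation}
On the affine four-space take $f=x_1$, $g=x_2x_3$, and
\[
\omega=dx_1\wedge dx_2+(dx_3+f^{p-1}df)\wedge(dx_4+g^{p-1}dg).
\]
The four 1-forms in this formula are closed, and their product is $dx_1\wedge\ldots\wedge dx_4$. Hence $\omega$ is symplectic and $C\omega=df\wedge dg$. The field $H_f$ is the second vector of the dual frame, so that $H_fx_2=1$ and $H_fx_3=0$. We get $\{f,g\}=x_3$, and (\ref{E:ranktwo}) fails. Multiplying by standard symplectic planes changes neither $C\omega$ nor $\{f,g\}$.
\end{proof}

{\it Remark.} The obstruction is also present for forms that lift to characteristic zero. The form
\[
\omega=(\dlog x-db)\wedge(\dlog y-da)+db\wedge\dlog a
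\]
is symplectic on ${\mathbb Z}[x^{\pm1},y^{\pm1},a^{\pm1},b]$, and $\{x,y\}=xy(1+a)$. Modulo any prime, $C\omega=\dlog x\wedge\dlog y$, and (\ref{E:ranktwo}) fails for $f=x$, $g=y$.

\section{Higher obstructions for an ordinary symplectic form}\label{S:higher}

We call $\omega$ {\it ordinary} if $C\omega$ is nondegenerate at the generic point of $M$. In this section $\omega$ is ordinary, and all forms are taken over $K$. There is a unique $K$-linear automorphism $N$ of the algebra of forms such that $N(\iota_X\omega)=\iota_XC\omega$ for all vector fields $X$. Define the {\it twisted Cartier operator} on closed forms by
\[
C_\omega=N^{-1}\circ C.
\]
Like $C$, it is additive, multiplicative, and surjective. Its kernel consists of the exact forms, and $C_\omega(c^p\alpha)=c\,C_\omega\alpha$.

\begin{theorem}\label{T:higher}
If an ordinary symplectic variety has a quantization modulo $\h^{p^r+2}$, then the forms $C_\omega\omega,\ C_\omega^2\omega,\ldots,C_\omega^r\omega$ are successively defined and closed. If it has a formal quantization, this holds for all $r$.
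\end{theorem}

The form $C_\omega\omega$ is inverse to the bivector $Q$, so for $r=1$ this is the condition of Theorem \ref{T:first}. To prove Theorem \ref{T:higher}, we will determine which forms come from Hochschild cocycles of a truncated quantization. The answer is a twisted version of the filtration by iterated Cartier operators used in \cite{I}. In degree zero it is analogous to the description of the center of the ring of differential operators modulo $p^n$ in \cite{SV}.

Let $\Z_i$ be the group of forms $\alpha$ such that $\alpha,C_\omega\alpha,\ldots,C_\omega^{i-1}\alpha$ are closed. Let $\B_i$ be the kernel of $C_\omega^i$ on $\Z_i$. Thus $\Z_0$ consists of all forms and $\B_0=0$. For $f\in K$ set $\theta_i(f)=-\iota_{H_f^{p^i}}\omega$, and let
\[
u_i(c;f_1,\ldots,f_l)=c^{p^i}\,\theta_i(f_1)\wedge\ldots\wedge\theta_i(f_l).
\]
The forms $\theta_i(f)$ are closed, and $\theta_0(f)=df$. By (\ref{E:xp}), $C_\omega\theta_{i+1}(f)=\theta_i(f)$. Therefore $u_i(c;f_1,\ldots,f_l)\in\Z_i$ and
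\begin{equation}\label{E:ui}
C_\omega^i\,u_i(c;f_1,\ldots,f_l)=c\,df_1\wedge\ldots\wedge df_l.
\end{equation}

\begin{lemma}\label{L:gen}
The group $\B_i$ is generated by the forms $u_j(1;f_1,\ldots,f_l)$ with $j<i$ and $l\geq1$. The group $\Z_i$ is generated by $\B_i$ and the forms $u_i(c;f_1,\ldots,f_l)$ with $l\geq0$.
\end{lemma}
\begin{proof}
The second statement is immediate from (\ref{E:ui}). The group $\B_{i+1}$ consists of the $\alpha\in\Z_i$ for which $C_\omega^i\alpha$ is exact, that is, a sum of forms $df_1\wedge\ldots\wedge df_l$ with $l\geq1$. By (\ref{E:ui}), it is generated by $\B_i$ and the forms $u_i(1;f_1,\ldots,f_l)$ with $l\geq1$. The first statement follows by induction.
\end{proof}

Set $q=p^r$. Let $\A$ be a quantization of $K$ modulo $\h^{q+2}$, so that $\A'=\A/\h^{q+1}\A$. Consider the complex of $k[\h]$-multilinear Hochschild cochains of $\A'$, with differential $\delta$ and cup product $\cup$. If the leading term $\phi_0$ of a cochain $\phi$ is a Hochschild cocycle of $K$, we write $[\phi]=(\Alt\phi_0)^\flat$. For $1\leq s\leq q+1$ define the groups of forms
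\begin{align*}
Z_s&=\{\,[\phi]\ :\ \delta\phi=0\bmod\h^s\,\},\\
B_s&=\{\,[\h^{1-s}\delta\phi]\ :\ \delta\phi=0\bmod\h^{s-1}\,\}.
\end{align*}
Then $Z_1$ consists of all forms, $B_1=0$, and $B_s\subset B_{s+1}$.

For $s\leq q$ there is a mapping $d_s$ from $Z_s$ to the forms modulo $B_s$, given by $d_s[\phi]=[\h^{-s}\delta\phi]$. To see that it is well defined, suppose that $[\phi]=0$. Then $\phi=\delta\psi+\h\chi$, and $[\h^{-s}\delta\phi]=[\h^{1-s}\delta\chi]\in B_s$. The image of $d_s$ is $B_{s+1}/B_s$ by definition.

The kernel of $d_s$ is $Z_{s+1}$. Indeed, it clearly contains $Z_{s+1}$. If $[\h^{-s}\delta\phi]=[\h^{1-s}\delta\chi]$, then the leading term of $\h^{-s}\delta(\phi-\h\chi)$ is the Hochschild coboundary of a cochain $\psi$ on $K$. The cochain $\phi-\h\chi-\h^s\psi$ has the same leading term as $\phi$ and is a cocycle modulo $\h^{s+1}$.

\begin{proposition}\label{P:pages}
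Let $1\leq s\leq q+1$, and let $i\geq0$ be the least integer such that $s\leq p^i$. Then $Z_s=\Z_i$ and $B_s=\B_i$.
\end{proposition}
\begin{proof}
As before, let $D_f=\lambda(f,\cdot)$. The operators $\Delta_i(f)=-D_f^{p^i}$ are derivations of $\A'$, that is, 1-cocycles. We have $[\Delta_i(f)]=\theta_i(f)$. For a 0-cochain $a$ we have $\delta a=-\ad a$, so formula (\ref{E:frob}) reads
\[
\delta(c^{p^i})=\h^{p^i}\Delta_i(c).
\]
Introduce the cochains
\[
U_i(c;f_1,\ldots,f_l)=c^{p^i}\cup\Delta_i(f_1)\cup\ldots\cup\Delta_i(f_l),
\]
where for $c=1$ the first factor is omitted. Then $[U_i]=u_i$, the cochains $U_i(1;f_1,\ldots,f_l)$ are cocycles, and
\begin{equation}\label{E:deltau}
\delta U_i(c;f_1,\ldots,f_l)=\h^{p^i}U_i(1;c,f_1,\ldots,f_l).
\end{equation}

The statement holds for $s=1$. Assume that it holds for some $s\leq q$. By Lemma \ref{L:gen}, every $\alpha\in Z_s=\Z_i$ equals $[\phi]$, where $\phi$ is the sum of a cocycle and of cochains $U_i(c;f_1,\ldots,f_l)$. If $s<p^i$, formula (\ref{E:deltau}) shows that $d_s=0$. Hence $Z_{s+1}=Z_s$ and $B_{s+1}=B_s$.

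If $s=p^i$, formulas (\ref{E:ui}) and (\ref{E:deltau}) show that $d_s\alpha\in\Z_i/\B_i$ and
\[
C_\omega^i\,d_s\alpha=d\,C_\omega^i\alpha.
\]
Since $C_\omega^i$ maps $\Z_i/\B_i$ bijectively onto all forms, the kernel of $d_s$ is $\Z_{i+1}$ and its image is $\B_{i+1}/\B_i$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:higher}]
Localize the quantization to $K$ and write its product as $m=\sum_i\h^im_i$. Differentiating the associativity condition with respect to $\h$, we see that $\dot m=\sum_ii\h^{i-1}m_i$ is a 2-cocycle of $\A'$. Its leading term is $m_1$, so $[\dot m]=\pi^\flat=\omega$. Thus $\omega\in Z_{q+1}$, and $Z_{q+1}=\Z_{r+1}$ by Proposition \ref{P:pages}.
\end{proof}

None of the conditions of Theorem \ref{T:higher} follows from the preceding ones, and the orders in it cannot be lowered.

\begin{theorem}\label{T:sharp}
Let $r\geq1$ and $q=p^r$. The symplectic form
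\[
\omega=\dlog x_1\wedge\dlog x_2+x_1^{-q}\dlog x_3\wedge\dlog x_4
\]
on the four-dimensional torus has a quantization modulo $\h^{q+1}$. It has no quantization modulo $\h^{q+2}$ on any nonempty open subset.
\end{theorem}
\begin{proof}
Put $t=x_1$ and $e_i=x_i\,\partial/\partial x_i$, so that $\pi=e_1\wedge e_2+t^qe_3\wedge e_4$. For $a,b\in{\mathbb Z}^4$ define
\[
x^a*x^b=F(a,b)\,x^{a+b},\qquad F(a,b)=(1+\h)^{a_1b_2}(1+\h t^q)^{a_3b_4},
\]
where the right-hand side is calculated in the commutative algebra. This product induces the bracket $\pi$. It satisfies
\[
x^a*(t^{qs}x^b)=t^{qs}(x^a*x^b),\qquad (t^{qs}x^a)*x^b=(1+\h^q)^{sb_2}\,t^{qs}(x^a*x^b).
\]
In the expansion of $F$, a power $t^{qs}$ is always accompanied by $\h^s$. Hence, modulo $\h^{q+1}$, the factor $F$ can be taken out of either argument of $*$. Associativity then reduces to the identity
\[
F(a,b)F(a+b,c)=F(b,c)F(a,b+c),
\]
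which holds because $F$ is multiplicative in each argument.

Write $\omega=\omega'+t^{-q}\omega''$, where $\omega'=\dlog x_1\wedge\dlog x_2$ and $\omega''=\dlog x_3\wedge\dlog x_4$. Then $C\omega=\omega'+t^{-q/p}\omega''$, so $\omega$ is ordinary. The automorphism $N$ fixes $\dlog x_1$ and $\dlog x_2$, and it multiplies $\dlog x_3$ and $\dlog x_4$ by $t^{q-q/p}$. By induction,
\[
C_\omega^j\omega=\omega'+t^{\,q/p^j-2q}\,\omega'',\qquad 0\leq j\leq r.
\]
For $j=r$ the exponent is $1-2q$, and the form is not closed. It remains to apply Theorem \ref{T:higher}.
\end{proof}

{\it Remark.} For $r=1$ this example provides a direct check of formula (\ref{E:class}). The associator of $*$ begins with $\h^{p+1}t^p\,e_3\otimes e_4\otimes e_2$, and $Q=e_1\wedge e_2+t^{2p-1}e_3\wedge e_4$. Both sides of (\ref{E:class}) equal $-t^{2p-1}e_2\wedge e_3\wedge e_4$.

\section{Appendix}

Here we prove Lemmas \ref{L:contr} and \ref{L:flow}.

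\begin{proof}[Proof of Lemma \ref{L:contr}]
Write $\Lie=\Lie_X$ and $\iota=\iota_X$, and set $I=\iota_{X^p}-\Lie^{p-1}\iota$. The operators $\Lie^p$ and $\Lie_{X^p}$ are derivations of the algebra of forms which commute with $d$ and agree on functions. They are therefore equal, and $dI+Id=0$. Thus $I$ preserves closed forms and exact forms. It also commutes with multiplication by $p$-th powers.

Let $\alpha$ and $\alpha'$ be closed forms, $\alpha$ being of degree $l$. Using the congruence $\binom{p-1}{i}=(-1)^i \pmod p$ and the formulas $\Lie\alpha=d\iota\alpha$ and $\Lie\alpha'=d\iota\alpha'$, we obtain that
\begin{multline*}
I(\alpha\wedge\alpha')-I\alpha\wedge\alpha'-(-1)^l\alpha\wedge I\alpha'=\\
\sum_{i=0}^{p-2}(-1)^{i+l}\,d\big(\Lie^i\iota\alpha\wedge\Lie^{p-2-i}\iota\alpha'\big).
\end{multline*}
Hence the mappings $CI$ and $\iota C$ on closed forms obey the same graded Leibniz rule. Both vanish on exact forms and on $p$-th powers of functions. In view of (\ref{E:closed}), it suffices to compare them on $\dlog f$.

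Set $a=Xf/f$. As operators on $K$, we have $f^{-1}\circ X\circ f=X+a$. Jacobson's formula gives $(X+a)^p=X^p+a^p+X^{p-1}(a)$. Applying both sides to the constant $1$, we get
\[
X^p(f)/f=a^p+X^{p-1}(a).
\]
This means that $I(\dlog f)=a^p$, and $C(a^p)=a=\iota\,C(\dlog f)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:flow}]
The automorphism $S$ acts on forms with coefficients in $K[\e]/\e^{p+1}$ and commutes with $d$. In particular, $\beta$ is closed. For $c\in K$ we have
\[
S(c^p)=c^p+\e^p(Xc)^p.
\]
For a nonzero $f\in K$ write $Sf=f(1+v)$, where $v=\e a\pmod{\e^2}$ and $a=Xf/f$. Then
\[
S(\dlog f)=\dlog f+\sum_{i\geq1}(-v)^{i-1}dv.
\]
The terms with $i<p$ are exact, those with $i>p$ vanish, and the term with $i=p$ equals $\e^pa^{p-1}da$.

Write $\alpha$ as the sum of an exact form and of forms (\ref{E:closed}). Modulo exact forms, a summand (\ref{E:closed}) contributes to $\beta$ the form
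\[
(Xc)^p\dlog f_1\wedge\ldots\wedge\dlog f_l+c^p\sum_{j}\dlog f_1\wedge\ldots\wedge a_j^{p-1}da_j\wedge\ldots\wedge\dlog f_l,
\]
where $a_j=Xf_j/f_j$. Since $C(a_j^{p-1}da_j)=da_j=\Lie_X\dlog f_j$, the Cartier image of this form is $\Lie_X(c\,\dlog f_1\wedge\ldots\wedge\dlog f_l)$. Summing these contributions, we get $C\beta=\Lie_XC\alpha$.
\end{proof}

\end{document}
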